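# Crosscaps and Klein bottles from Wilson loops of orientifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiol, Garolera and Torrents related the circular Wilson loop in the fundamental representation of $\mathcal N=4$ super Yang-Mills with $G=SO(2N),Sp(N)$ to that of $U(2N)$. We extend their relation, at finite rank and coupling, to every representation and to connected correlators of any number of nested 1/8-BPS loops on $S^2$. Connected world-sheets with two crosscaps cancel. Those with one crosscap give an integral of the orientable term, weighted by the squared $U(1)$ charge. Nesting is also necessary for the cancellation: for three loops bounding disjoint discs we compute the Klein bottle amplitude at all values of the 't Hooft coupling, and it is strictly positive.

## 1. Introduction

The string dual of $\mathcal N=4$ super Yang-Mills with orthogonal or symplectic gauge group lives on $AdS_5\times\mathbb{RP}^5$ [2], and its perturbative expansion includes non-orientable world-sheets. These amplitudes are hard to compute in string theory, but for supersymmetric Wilson loops localization [3] reduces them to matrix integrals.

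Along these lines, Fiol, Garolera and Torrents [1] found that the normalized circular loops in the fundamental representation satisfy

$$\langle W(g)\rangle_{\substack{SO(2N)\\ Sp(N)}}=\langle W(g)\rangle_{U(2N)}\mp\frac12\int_0^g dg'\,\langle W(g')\rangle_{U(2N)} .\tag{1.1}$$

Thus the one-crosscap term is an integral of the orientable one, and there is no two-crosscap term. They knew no analogue for other representations, did not expect these features to be generic, and asked what lies behind them. Later work gave the expansion in color invariants for any group [4], the planar limit of spinor and large-rank loops [5], and the expansion of the fundamental loop in the five-form flux [6]. To our knowledge, (1.1) has not been extended to other representations or to correlators.

Our first result is this extension. Let $n$ be the dimension of the defining representation, and let $W_k$ be the unnormalized loop in that representation, wound $k$ times. For any number of coincident 1/2-BPS loops,

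$$\langle W_{k_1}\cdots W_{k_m}\rangle^c_{\substack{SO(n)\\ Sp(n/2)}}=\frac12\sum_{\epsilon_i=\pm1}\Big(1\mp\frac{(\sum_i\epsilon_ik_i)^2}{2}\int_0^g dg'\Big)\langle W_{\epsilon_1k_1}\cdots W_{\epsilon_mk_m}\rangle^c_{U(n)} .\tag{1.2}$$

Equation (1.1) is the case $m=k_1=1$. We prove a more general relation, (2.10), for nested 1/8-BPS loops of any shape on $S^2$. We also give its form for irreducible representations, spinors included.

Our second result locates the point where this pattern ends. Take three loops bounding disjoint discs that cover fractions $a_i$ of the sphere, and set $\lambda=4gn$. The Klein bottle contributes to their connected correlator

$$\mathcal K=\frac{4\lambda^{3/2}}{n^3}\sum_{q_{12},q_{13},q_{23}\ge1}q_{12}q_{13}q_{23}\sum_{\pm}\prod_{i=1}^3\Big(\frac{a_i}{1-a_i}\Big)^{\frac{J_i\pm1}{2}}I_{J_i\pm1}\Big(2\sqrt{\lambda a_i(1-a_i)}\Big),\tag{1.3}$$

where $J_i=2\sum_{j\ne i}q_{ij}$ and $I_J$ is a modified Bessel function. Every term is positive. Hence two-crosscap world-sheets drop out of all correlators of a family of disjoint loops if and only if the family is nested.

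Part of our argument has precedents in random matrix theory. The splitting of a Hermitian ensemble with even weight into two ensembles is well known [7], and (2.6) below follows from the same parity argument. For a single matrix, our determinant identity (2.8) is equivalent to a Toda lattice identity in section 3 of [8]. What we add is the crosscap formula for chains of matrices, its consequences for Wilson loops in all representations, and the Klein bottle amplitude. The planar limit of the three-matrix model we use was solved in [11].

All our results are derived within Gaussian matrix models. For coincident 1/2-BPS loops the reduction of the gauge theory to the matrix model was established in [3]. For general 1/8-BPS loops it is the standard conjecture of [9], supported by the localization argument of [10], and we take it as input.

Section 2 contains the derivations. Section 3 discusses what they imply for the world-sheet expansion, and the appendix checks them against direct calculations.

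## 2. Computations

### 2.1 Matrix models and their world-sheets

Consider disjoint simple loops on a sphere of unit area, and let $D_i$ be the disc to the left of loop $i$. Each loop carries a Hermitian matrix $M_i\in i\mathfrak g$, and $W_{k_i}=\mathrm{Tr}\,e^{k_iM_i}$. For $U(n)$ the eigenvalues are $x_1,\dots,x_n$. For $SO(n)$ and $Sp(n/2)$ they are $\pm x_a$ with $a\le\lfloor n/2\rfloor$, plus a zero if $n$ is odd. In all cases we set $|M|^2=\sum_ax_a^2$.

The weight is [11, 12]

$$\exp\Big(-\sum_\Sigma\frac{|M_\Sigma|^2}{2T|\Sigma|}\Big),\qquad T=4g .$$

Here $\Sigma$ runs over the regions cut out by the loops, $|\Sigma|$ is the area, and $M_\Sigma$ is the oriented sum of the matrices on $\partial\Sigma$. The $M_\Sigma$ are independent Gaussians conditioned to sum to zero, so the covariance of the $M_i$ is

$$C_{ij}=T\big(|D_i\cap D_j|-|D_i||D_j|\big).\tag{2.1}$$

An equator has $C=g$, as in [1].

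The propagator $\langle(M_i)_{ab}(M_j)_{cd}\rangle$ is $C_{ij}\delta_{ad}\delta_{bc}$ for $U(n)$ and $C_{ij}(\delta_{ad}\delta_{bc}-\delta_{ac}\delta_{bd})$ for $SO(n)$. A connected correlator of $m$ loops is therefore a sum over ribbon graphs with $m$ vertices. At fixed $nC_{ij}$ a graph scales as $n^{\chi-m}$, where $\chi$ is the Euler characteristic of the closed surface.

Let $\mathcal X_0,\mathcal X_1,\mathcal X_2$ be the $SO(n)$ sums over surfaces with any number of handles and zero, one or two crosscaps. The symplectic theory weights each graph by an extra $(-1)^\chi$ [13], so

$$\langle W_{k_1}\cdots W_{k_m}\rangle^c_{\substack{SO(n)\\ Sp(n/2)}}=\mathcal X_0\pm\mathcal X_1+\mathcal X_2 .\tag{2.2}$$

A connected graph is orientable exactly when its twists can be removed by reversing some vertices, and there are then two ways of doing so. Reversing vertex $i$ sends $M_i$ to $M_i^T=-M_i$. Hence

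$$\mathcal X_0=\frac12\sum_{\epsilon_i=\pm1}E(\epsilon k),\qquad E(\epsilon k)=\langle W_{\epsilon_1k_1}\cdots W_{\epsilon_mk_m}\rangle^c_{U(n)} .\tag{2.3}$$

Our main tool is Harish-Chandra's formula for the radial part of the Laplacian [14]. If $F$ is an invariant function, $\mathfrak h$ the Cartan subalgebra and $\Delta$ the product of the positive roots, then

$$\big(e^{\frac\tau2\nabla^2_{\mathfrak g}}F\big)\big|_{\mathfrak h}=\Delta^{-1}e^{\frac\tau2\nabla^2_{\mathfrak h}}\big(\Delta F|_{\mathfrak h}\big).\tag{2.4}$$

The polynomial $\Delta$ is harmonic, and up to a constant it equals $\det(x_a^p)_{p\in P}$. For $U(n)$ the set of exponents is $P=\{0,\dots,n-1\}$. For $SO(n)$ it is $P_n=\{n-2,n-4,\dots\}\cap\mathbb Z_{\ge0}$, and for $Sp(N)$ it is $P_{2N+1}$. Note that $\{0,\dots,n-1\}=P_n\sqcup P_{n+1}$.

### 2.2 Nested loops

We call the loops nested if they can be ordered and oriented so that $D_1\subset\dots\subset D_m$. Let $\tau_0,\dots,\tau_m$ be $T$ times the areas of the successive regions, starting with $D_1$. We treat the $\tau_l$ as independent variables, so $T=\sum_l\tau_l$. Define

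$$\bar a_i=1-|D_i|=\frac{\tau_i+\dots+\tau_m}{T},\qquad\text{so that}\quad C_{1i}=\tau_0\,\bar a_i .$$

Choose smooth even functions $\phi_i$ whose derivatives grow at most exponentially. With $x_{i,a}$ the eigenvalues of $M_i$, define

$$Z_n=\Big\langle\prod_{i,a}\phi_i(x_{i,a})\Big\rangle_{SO(n)},\qquad Z^U_n(b)=\Big\langle\prod_{i,a}\phi_i(x_{i,a}+\bar a_ib)\Big\rangle_{U(n)} .$$

Integrate out the matrices one at a time with (2.4), and expand the two remaining factors of $\Delta$. This gives $Z_n=\mathcal D_n[\phi]/\mathcal D_n[1]$, where $\mathcal D_n=\det(A_{pq})_{p,q\in P_n}$ and

$$A_{pq}=\int d^mx\;x_1^px_m^q\prod_i\phi_i(x_i)\,\exp\Big(-\frac{x_1^2}{2\tau_0}-\sum_{l=1}^{m-1}\frac{(x_{l+1}-x_l)^2}{2\tau_l}-\frac{x_m^2}{2\tau_m}\Big).\tag{2.5}$$

The same calculation shows that the $Sp(N)$ average equals $Z_{2N+1}$. For $U(n)$ we also insert $e^{\alpha\mathrm{Tr}M_1}$. This adds a factor $e^{\alpha x_1}$ to (2.5), and we call the resulting $n\times n$ determinant $\mathcal D^U(\alpha)$.

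At $\alpha=0$, $A_{pq}$ vanishes when $p+q$ is odd. Therefore $\mathcal D^U(0)=\mathcal D_n\mathcal D_{n+1}$, that is,

$$Z_nZ_{n+1}=Z_n^U(0).\tag{2.6}$$

To separate the two factors we compare two derivatives. Acting on $A_{pq}$, $\partial_\alpha$ raises $p$ by one. The operator $2\tau_0^2\partial_{\tau_0}$, which we denote by a dot, raises $p$ by two. A determinant with a repeated row vanishes, so $\dot{\mathcal D}_n$ is obtained by replacing row $n-2$ with row $n$. Likewise $\dot{\mathcal D}_{n+1}$ is obtained by replacing row $n-1$ with row $n+1$. For the same reason, $\partial_\alpha^2\mathcal D^U$ is the sum of two determinants, with rows

$$(0,\dots,n-3,\;n-2,\;n+1)\qquad\text{and}\qquad(0,\dots,n-3,\;n-1,\;n).\tag{2.7}$$

At $\alpha=0$ the first splits into the blocks $\mathcal D_n\dot{\mathcal D}_{n+1}$. The second splits into $\dot{\mathcal D}_n\mathcal D_{n+1}$ after its last two rows are exchanged. Hence

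$$\partial_\alpha^2\mathcal D^U\big|_{\alpha=0}=\mathcal D_n\dot{\mathcal D}_{n+1}-\dot{\mathcal D}_n\mathcal D_{n+1}.\tag{2.8}$$

For $n=1$ we have $\mathcal D_1=1$, and the second determinant is absent.

The source $e^{\alpha\mathrm{Tr}M_1}$ only shifts each $M_i$ by $\alpha C_{1i}$ times the identity. Thus

$$\mathcal D^U(\alpha)[\phi]=\mathcal D^U(0)[1]\;e^{nC_{11}\alpha^2/2}\,Z_n^U(\tau_0\alpha).$$

Insert this in (2.8), together with $\mathcal D_n[\phi]=Z_n\mathcal D_n[1]$. The terms in which no derivative acts on a $Z$ cancel, by (2.6) and by (2.8) at $\phi=1$. What remains is

$$Z_n\,\partial_{\tau_0}Z_{n+1}-Z_{n+1}\,\partial_{\tau_0}Z_n=\frac12\,\partial_b^2Z_n^U\big|_{b=0}.\tag{2.9}$$

To extract correlators, take $\phi_i=1+z_i(\cosh k_ix-1)$. Since $Z^U_n(b)$ is even in $b$, dividing (2.9) by (2.6) gives

$$\partial_{\tau_0}\log(Z_{n+1}/Z_n)=\tfrac12\partial_b^2\log Z_n^U\big|_{b=0}.$$

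The coefficient of $z_1\cdots z_m$ in $\log Z_n$ is the connected correlator of the operators $\frac12(W_{k_i}-n)$. It vanishes at $\tau_0=0$, where $M_1=0$. On the unitary side, $\partial_b$ multiplies $E(\epsilon k)$ by $\sum_i\epsilon_ik_i\bar a_i$. Integrating in $\tau_0$ and combining with (2.6), we arrive at

$$\langle W_{k_1}\cdots W_{k_m}\rangle^c_{\substack{SO(n)\\ Sp(n/2)}}=\frac12\sum_{\epsilon_i=\pm1}\Big[E(\epsilon k)\mp\frac12\int_0^{\tau_0}d\tau_0'\,\Big(\sum_i\epsilon_ik_i\bar a_i\Big)^2E(\epsilon k)\Big].\tag{2.10}$$

In the integrand, $\bar a_i$ and $E$ are evaluated at $(\tau_0',\tau_1,\dots,\tau_m)$. The result holds for all real $k_i$, for every $n$ in the orthogonal case and every even $n$ in the symplectic case.

Comparison with (2.2) and (2.3) shows that $\mathcal X_2=0$ and that the integral is the whole of $\mathcal X_1$. At each order in the coupling, different topologies carry different powers of $n$, so both statements hold for each number of handles separately.

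For coincident loops, $\tau_1=\dots=\tau_{m-1}=0$. All the $\bar a_i$ are then equal and $dC_{11}=\bar a_1^2\,d\tau_0$, so (2.10) becomes (1.2).

### 2.3 Irreducible representations

Consider now a single 1/2-BPS circle. We may replace $\partial_{\tau_0}$ by $\partial_g$ and $\bar a_1$ by $1$ in (2.9). For positive $\phi$ with $\phi(0)=1$, the solution of (2.6) and (2.9) is

$$\log Z_n=\frac12\log Z_n^U(0)-\frac14\int_0^gdg'\,\partial_b^2\log Z_n^U\big|_{b=0},\tag{2.11}$$

and $\log Z_{n+1}$ has the opposite sign in front of the integral.

This fixes the vev in every representation. The measure is invariant under permutations and sign changes of the $r=\lfloor n/2\rfloor$ eigenvalues. A character can therefore be replaced by a combination of the functions $\sum_{\pi\in S_r}\prod_a\cosh(w_{\pi(a)}x_a)$, where $w$ is a weight. Each of these is the coefficient of $z_1\cdots z_r$ in $\prod_a\phi(x_a)$ with $\phi=\sum_cz_c\cosh(w_cx)$.

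For tensor representations the relation takes a compact form. Let $n=2N$, and let $\mu,\nu,\rho$ be Young diagrams with at most $N$ rows. Write $W^{SO}_\mu$ and $W^{Sp}_\mu$ for the unnormalized vevs in the irreducible representations of $O(2N)$ and $Sp(N)$. (If $\mu$ has $N$ rows, the former splits into two $SO(2N)$ representations with equal vevs.) Write $W^U_{[\mu,\nu]}$ for the $U(2N)$ vev in the representation with highest weight $(\mu_1,\dots,\mu_N,-\nu_N,\dots,-\nu_1)$.

In variables $v_1,\dots,v_N$ and $v'_1,\dots,v'_N$, with $s_\mu$ the Schur polynomials, the Cauchy identities of the classical groups read [15]

$$\sum_\mu\chi^O_\mu(U)s_\mu(v)=\frac{\prod_{a\le c}(1-v_av_c)}{\prod_a\det(1-v_aU)},\qquad\sum_\mu\chi^{Sp}_\mu(U)s_\mu(v)=\frac{\prod_{a<c}(1-v_av_c)}{\prod_a\det(1-v_aU)},$$

$$\sum_{\mu,\nu}\chi^U_{[\mu,\nu]}(U)s_\mu(v)s_\nu(v')=\frac{\prod_{a,c}(1-v_av'_c)}{\prod_a\det(1-v_aU)\det(1-v'_aU^{-1})}.$$

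Take $\phi(x)=\prod_a[(1-v_ae^x)(1-v_ae^{-x})]^{-1}$ as a formal series in $v$, and use the last identity with arguments $(e^bv,e^{-b}v)$. The first two numerators multiply to give the third, so they drop out of (2.6) and (2.9). The coefficient of $s_\rho(v)$ then gives

$$\sum_{\mu,\nu}c^\rho_{\mu\nu}W^{SO}_\mu W^{Sp}_\nu=\sum_{\mu,\nu}c^\rho_{\mu\nu}W^U_{[\mu,\nu]},\tag{2.12}$$

$$\sum_{\mu,\nu}c^\rho_{\mu\nu}\Big(W^{SO}_\mu\,\partial_gW^{Sp}_\nu-W^{Sp}_\nu\,\partial_gW^{SO}_\mu\Big)=\frac12\sum_{\mu,\nu}c^\rho_{\mu\nu}\,(|\mu|-|\nu|)^2\,W^U_{[\mu,\nu]},\tag{2.13}$$

where $c^\rho_{\mu\nu}$ are the Littlewood-Richardson coefficients. These equations give $W^{Sp}_\rho+W^{SO}_\rho$ and $\partial_g(W^{Sp}_\rho-W^{SO}_\rho)$ in terms of unitary loops and smaller diagrams. At $g=0$ each vev is a dimension, so they determine both families. For a single box they reduce to (1.1). The same combination of composite representations appears in the relation between Kauffman and HOMFLY invariants proposed in [16].

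### 2.4 The spinor representation

The normalized spinor vev $S_n$ of $SO(n)$ is $Z_n$ with $\phi=\cosh(x/2)$. On the unitary side,

$$\prod_a2\cosh\frac{x_a+b}{2}=\sum_{j=0}^ne^{b(j-n/2)}\,e^{-\mathrm{Tr}M/2}\,\mathrm{Tr}_{\Lambda^j}e^M .$$

Write the antisymmetric loops as $\langle\mathrm{Tr}_{\Lambda^j}e^M\rangle_{U(n)}=e^{gj/2}P_j(g)$, where the $P_j$ are the polynomials computed in [17]. The factor $e^{-\mathrm{Tr}M/2}$ shifts $M$ by $-g/2$, so

$$S_nS_{n+1}=\frac{e^{gn/8}}{2^n}\sum_jP_j,\qquad\partial_g\log\frac{S_{n+1}}{S_n}=\frac{\sum_j(j-\frac n2)^2P_j}{2\sum_jP_j}.\tag{2.14}$$

The Bremsstrahlung function $B=\frac{g}{2\pi^2}\partial_g\log S_n$ [18] of the spinor probe follows without any integration:

$$B=\frac{g}{4\pi^2}\left[\frac n8+\frac{\sum_j\big(P_j'-\frac12(j-\frac n2)^2P_j\big)}{\sum_jP_j}\right].\tag{2.15}$$

### 2.5 Three loops that are not nested

We now allow an arbitrary covariance for three matrices. Absorb the windings by setting $\ell_{ij}=nk_ik_jC_{ij}$, and define

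$$\Pi=(\ell_{11}\ell_{23}-\ell_{12}\ell_{13})(\ell_{22}\ell_{13}-\ell_{12}\ell_{23})(\ell_{33}\ell_{12}-\ell_{13}\ell_{23}),$$

$$\hat I_J(\ell)=\sum_{r\ge0}\frac{\ell^r}{r!(r+J)!}=\ell^{-J/2}I_J(2\sqrt\ell).$$

The Klein bottle amplitude $\mathcal K$ is the $n^{-3}$ term of $\mathcal X_2$. We will show that

$$\mathcal K=-\frac{4\Pi}{n^3}\sum_{q_{ij}\ge1}\prod_{i<j}q_{ij}\ell_{ij}^{2q_{ij}-2}\Big[\prod_i\hat I_{J_i-1}(\ell_{ii})-\ell_{12}\ell_{13}\ell_{23}\prod_i\hat I_{J_i+1}(\ell_{ii})\Big],\tag{2.16}$$

with $J_i$ as in (1.3). We work order by order in $\ell$, so all large-$n$ estimates concern polynomials. The resulting series converges for all $\ell$. At each order $\mathcal X_2$ is a Laurent polynomial in $n$, so we may take $n$ even.

**Vanishing on three quadrics.** For three nested loops $\ell_{22}\ell_{13}=\ell_{12}\ell_{23}$. As the $\tau_l$ and $k_i$ vary, they fill an open subset of this irreducible quadric. By (2.10), the two-crosscap part of the correlator of any three traces therefore vanishes on the whole quadric. By symmetry it vanishes whenever any factor of $\Pi$ does.

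**Reduction to one matrix.** It suffices to treat the open set

$$\ell_{ij}=\kappa_i\kappa_j+\delta_{ij}\kappa_ih_i,\qquad\kappa_i,h_i>0 .$$

There we can write the three matrices as $M_i=\kappa_i(Y+\xi_i)$, with $Y$ and $\xi_i$ independent Gaussian matrices of covariances $1/n$ and $h_i/(n\kappa_i)$. Let $O_i(Y)$ be the average of $\mathrm{Tr}\,e^{M_i}$ over $\xi_i$. The correlator we want is $\langle O_1O_2O_3\rangle^c$.

Drop the index $i$ for a moment and put $\eta=h/n$. By (2.4) and the harmonicity of $\Delta$, averaging over $\xi$ turns each term $e^{\pm\kappa y_a}$ of the trace into

$$e^{\kappa\eta/2\pm\kappa y_a}\,\Delta(y\pm\eta e_a)/\Delta(y).$$

As in [19], the sum of these terms is a sum of residues:

$$O=\text{const}+\frac1\eta\oint\frac{du}{2\pi i}\,e^{\kappa u}\Big(1+\frac{\sigma\eta}{2u}\Big)\frac{\det(u+\eta/2-Y)}{\det(u-\eta/2-Y)} .\tag{2.17}$$

The contour is a large circle, and $\sigma=0,-1,+1$ for $U(n)$, $SO(n)$, $Sp(n/2)$ respectively. The poles at $u-\eta/2$ equal to an eigenvalue reproduce the terms above. For $\sigma\neq0$ the ratio of determinants equals one at $u=0$, so that pole gives only a constant.

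Set $u=z+1/z$, $s=z-1/z$ and $z=e^\theta$. The one-point function of [1], that is (1.2) with $m=1$, gives the resolvent as

$$\mathrm{Tr}\frac1{u-Y}=\frac nz+\frac\sigma2\Big(\frac1s-\frac1u\Big)+\hat\omega(u)+O(1/n),$$

where $\hat\omega$ has zero mean and the error is a c-number. The logarithm of the last two factors in (2.17) is then

$$\frac hz+\eta\Big(\hat\omega+\frac{\sigma}{2s}\Big)+O(n^{-2}),$$

since the terms in $1/u$ cancel. Expanding the exponential gives $O=\text{const}+L+R$, with

$$L=\oint\frac{du}{2\pi i}\,e^{\kappa u+h/z}\,\mathrm{Tr}\frac1{u-Y},\qquad R=\frac{h}{2n}\oint\frac{du}{2\pi i}\,e^{\kappa u+h/z}\Big(\hat\omega+\frac\sigma{2s}\Big)^2+O(n^{-2}).\tag{2.18}$$

The last error term is a polynomial in the centered traces with coefficients of order $n^{-2}$.

**The single traces drop out.** By (2.2) and (2.3), $\mathcal X_2$ is the value at $F_i=O_i$ of the trilinear expression

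$$\frac12\langle F_1F_2F_3\rangle^c_{SO}+\frac12\langle F_1F_2F_3\rangle^c_{Sp}-\frac12\sum_\epsilon\big\langle F_1(\epsilon_1Y)F_2(\epsilon_2Y)F_3(\epsilon_3Y)\big\rangle^c_U .\tag{2.19}$$

Each $L_i$ is the trace of a function of $Y$, and this function is the same for the three groups. If we replace one or more of the $O_i$ by $L_i$, (2.19) becomes the two-crosscap part of a correlator of three traces. The matrices involved are $(M_i,Y,M_j)$, $(M_i,Y,Y)$ or $(Y,Y,Y)$. All of these lie on the quadric with $Y$ in the middle, so the result is zero. By trilinearity, $\mathcal X_2$ is exactly (2.19) evaluated at $F_i=R_i$.

**Evaluation.** Each $R_i$ is of order $1/n$, so we need only the limiting distribution of $\hat\omega$. It is Gaussian, because the cumulant of $j$ traces is $O(n^{2-j})$. For $U(n)$ its covariance is the standard one [20],

$$G_{ij}=\frac1{s_is_j}\sum_{p\ge1}p\,e^{-p\psi_{ij}},\qquad\psi_{ij}=\theta_i+\theta_j .$$

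Replacing $Y$ by $-Y$ in one factor inserts $(-1)^p$ in the sum; call the result $\tilde G_{ij}$. By (2.3), the covariance for $SO$ and $Sp$ is $G+\tilde G$. Summing the series,

$$G_{ij}+\tilde G_{ij}=\frac{1}{s_is_j\sinh^2\psi_{ij}},\qquad G_{ij}-\tilde G_{ij}=\frac{\cosh\psi_{ij}}{s_is_j\sinh^2\psi_{ij}} .$$

For Gaussian variables $X_i$ with means $m_i$ and covariance $V$, the third cumulant of the $\frac12X_i^2$ is

$$V_{12}V_{13}V_{23}+m_2m_3V_{12}V_{13}+m_1m_3V_{12}V_{23}+m_1m_2V_{13}V_{23}.$$

Here $m_i=\sigma/(2s_i)$. The unitary term of (2.19) subtracts $\frac12[\prod(G+\tilde G)+\prod(G-\tilde G)]$, with products over the three pairs. The total integrand is therefore

$$\frac{\frac12\big(1-\prod\cosh\psi_{ij}\big)+\frac14\sum\sinh^2\psi_{ij}}{(s_1s_2s_3)^2\prod\sinh^2\psi_{ij}}=-\frac{\sinh(\theta_1+\theta_2+\theta_3)}{8\,s_1s_2s_3\prod\sinh^2\psi_{ij}} .$$

The equality is the hyperbolic Heron identity,

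$$1-\sum\cosh^2\psi_{ij}+2\prod\cosh\psi_{ij}=4\sinh(\theta_1+\theta_2+\theta_3)\prod_i\sinh\theta_i .$$

Since $du/s=dz/z$, we obtain

$$\mathcal K=-\frac{h_1h_2h_3}{8n^3}\oint\prod_{i=1}^3\frac{dz_i}{2\pi iz_i}\,e^{\kappa_iz_i+(\kappa_i+h_i)/z_i}\;\frac{\sinh(\theta_1+\theta_2+\theta_3)}{\prod_{i<j}\sinh^2(\theta_i+\theta_j)} .\tag{2.20}$$

It remains to expand $1/\sinh^2\psi=4\sum_{q\ge1}qe^{-2q\psi}$ and to use

$$\oint\frac{dz}{2\pi iz}\,z^{-J}e^{\kappa z+(\kappa+h)/z}=\kappa^J\hat I_J\big(\kappa(\kappa+h)\big).$$

With $\Pi=(\kappa_1\kappa_2\kappa_3)^3h_1h_2h_3$ and $\ell_{12}\ell_{13}\ell_{23}=(\kappa_1\kappa_2\kappa_3)^2$, this gives (2.16).

For singly wound loops around disjoint discs, (2.1) gives $\ell_{ii}=\lambda a_i(1-a_i)$ and $\ell_{ij}=-\lambda a_ia_j$. Then $\Pi=-\lambda^6(a_1a_2a_3)^3$, and (2.16) becomes (1.3). For $n=2N$ our $\lambda$ is twice that of [1].

## 3. Implications

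### 3.1 When two crosscaps contribute

If a family of disjoint loops is not nested, some region of the sphere has at least three boundary components. Three of the loops then bound disjoint discs, and by (1.3) their Klein bottle amplitude is positive for every $\lambda>0$. Together with (2.10), this proves the criterion stated in the introduction.

The criterion concerns connected world-sheets. The vev in a higher representation also contains disconnected ones, such as a pair of Möbius strips, and these are accounted for by the bilinear form of (2.12) and (2.13).

The derivation also identifies, in field theory terms, the mechanism asked for in [1]. Nested loops are operators acting successively on free fermions, and they commute with one-fermion parity. The unitary theory therefore factorizes into the two orientifold theories. The crosscap measures the difference between the two factors. By (2.9), this difference is the second-order response to shifting the matrices by the identity, which is the $U(1)$ mode that the orientifold removes. This is why the squared charge appears in (1.2) and (2.13). We have not derived these facts from the string world-sheet.

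The Klein bottle survives at strong coupling. Divide (1.3) by the planar vevs $\langle W_i\rangle=2nI_1(w_i)/w_i$, where $w_i=2\sqrt{\lambda a_i(1-a_i)}$. We have $I_J/I_1\le1$ for $J\ge1$, and $I_J/I_1\to1$ at large argument. Since $a_i+a_j<1$, dominated convergence applies and gives

$$\frac{\mathcal K}{\langle W_1\rangle\langle W_2\rangle\langle W_3\rangle}\simeq\frac{4\lambda^3}{n^6}\Big[\prod_ia_i+\prod_i(1-a_i)\Big]\frac{\prod_ia_i^2(1-a_i)^2}{\prod_{i<j}(1-a_i-a_j)^2},\qquad\lambda\to\infty .\tag{3.1}$$

This is a prediction for the Klein bottle with three boundaries in $AdS_5\times\mathbb{RP}^5$.

Formula (2.16) also applies to chiral primaries, which correspond to $\ell_{ii}=0$ [11]. Take three traces of even dimensions $d_i$, joined by $p_{ij}\ge1$ propagators. The three $p_{ij}$ then have the same parity. The sphere contributes $4d_1d_2d_3\prod\ell_{ij}^{p_{ij}}/n$. Reading off the corresponding coefficient of (2.16), we find

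$$\frac{\text{Klein bottle}}{\text{sphere}}=\frac{(-1)^{p_{12}}}{n^2}\Big\lfloor\frac{p_{12}}2\Big\rfloor\Big\lfloor\frac{p_{13}}2\Big\rfloor\Big\lfloor\frac{p_{23}}2\Big\rfloor .\tag{3.2}$$

### 3.2 One crosscap in an arbitrary configuration

One relation among the three terms of (2.2) holds for all disjoint loops, nested or not. Integrate out the matrices starting from the innermost discs. Each step multiplies or convolves invariant functions. By [14], the Fourier transform of an invariant $F$, restricted to $\mathfrak h$, is a constant times $\Delta^{-1}\widehat{\Delta F}$. Normalized correlators thus depend on the group only through $\mathfrak h$ and $\Delta$, and so they agree for $SO(2N+1)$ and $Sp(N)$.

For the operators $W_k-n$, this says that $\mathcal X_0+\mathcal X_1+\mathcal X_2$ at $n+1$ equals $\mathcal X_0-\mathcal X_1+\mathcal X_2$ at $n$. At each order in $g$ both sides are polynomials in $n$. Therefore, at fixed $g$,

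$$\mathcal X_1=-\tanh\big(\tfrac12\partial_n\big)\,(\mathcal X_0+\mathcal X_2).\tag{3.3}$$

Equivalently, let $N_5=\frac n2\mp\frac14$ be the five-form flux for $SO$ and $Sp$ respectively. Every connected $m$-loop correlator of these operators changes by $(-1)^m$ under $(N_5,g)\to(-N_5,-g)$. At fixed $gN_5$ its expansion therefore proceeds in steps of $1/N_5^2$. Okuyama found this property for the fundamental loop and asked about other observables [6]. For a single matrix, (3.3) corresponds to the modified partition function of [8].

## A. Checks

**Two boxes.** For $\rho=(2)$, (2.13) reads

$$\partial_g\big(W^{Sp}_{(2)}-W^{SO}_{(2)}\big)+W^{SO}_{(1)}\partial_gW^{Sp}_{(1)}-W^{Sp}_{(1)}\partial_gW^{SO}_{(1)}=4W^U_{(2)} .$$

At $g=0$, $\partial_gW$ is half the dimension times the Casimir. The Casimirs of $(1)$ and $(2)$ are $n-1$ and $2n$ for $SO$, and $n+1$ and $2n+4$ for $Sp$. Both sides equal $2n(n+1)$.

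**Spinors.** For $U(3)$ we have $P_0=P_3=1$ and $P_1=P_2=3+3g+g^2/2$. Then (2.14) gives $S_3=(1+g/4)e^{g/8}$ and $S_4=(1+g/2)e^{g/4}$. These are the $SU(2)$ doublet loops, as required by $\mathfrak{so}(3)=\mathfrak{su}(2)$ and $\mathfrak{so}(4)=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$.

**Klein bottle.** Consider the Wick contractions in which each of three traces is joined to each of the other two by exactly one propagator. The self-contractions reduce each trace to a quadratic form $\sum_A\gamma_Ay_A^2$ in orthonormal coordinates on $\mathfrak g$. The resulting triangle equals $8\sum_A\gamma^{(1)}_A\gamma^{(2)}_A\gamma^{(3)}_A$, with the following coefficients.

| | $\mathfrak{so}(n)$ | $\mathfrak{su}(n)$ | $\mathfrak u(1)$ |
|---|---|---|---|
| $\mathrm{Tr}M^4$ | $8n-4$ | $4n$ | $6n$ |
| $\mathrm{Tr}M^6$ | $30(n^2-n+1)$ | $15(n^2+1)$ | $15(2n^2+1)$ |

For three quartic traces, $SO(n)$ gives

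$$32(64n^5-160n^4+144n^3-56n^2+8n).$$

The orientable part is four times the $U(n)$ result, namely $32(64n^5+152n^3)$. The two-crosscap part is therefore $-256(n^3-n)$, and the even powers of $n$ satisfy (3.3).

For degrees $(6,4,4)$, the even powers of the $SO(n)$ result are $480(16n^6+68n^4+24n^2)$. The orientable part is $480(16n^6+72n^4+20n^2)$, so the two-crosscap part is $-1920(n^4-n^2)$.

The leading coefficients predicted by (2.16) are $-4\,(4!/3!)^3=-256$ and $-4\,(6!/4!)(4!/3!)^2=-1920$, in agreement with both.
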